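\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{result}{Result}

\begin{document}
\title{Phase statistics of dispersion-managed solitons in wide-band noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the phase distribution of an optical pulse depends on the
number $N$ of noise modes. The results hold for the nonlinear Schr\"odinger
equation (NLSE), for the dispersion-managed NLSE (DMNLSE) and for the
un-averaged dispersion-managed system, and they are proved without a
soliton ansatz. We first obtain in closed form the terms of the mean and
variance that are proportional to $N$, which soliton perturbation theory
misses. We then let the noise per mode tend to zero while the total noise
energy remains comparable to that of the pulse. In this limit we find the
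exponential rate of phase deviations of any size, and the probability
itself, with vanishing relative error, for deviations in a fixed interval.
Finally, we show that importance sampling by mean shifts has a relative
variance exponential in $N$, and we give a biasing scheme whose relative
variance is polynomial.
\end{abstract}
\maketitle

In phase-encoded fiber links and in mode-locked lasers, the Kerr effect
turns amplifier noise into phase noise \cite{GM}. Failures are rare, so one
needs the far tails of the phase distribution. The usual approach is to
find the most likely noise realization with soliton perturbation theory
(SPT), and to shift the mean of the noise towards it in an importance
sampling (IS) simulation \cite{MBK,LSB}. Spiller and Biondini did this for
the phase of dispersion-managed solitons \cite{SB,SB2}. They found that SPT
gives the wrong mean phase, with an error that depends on the computational
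bandwidth, and they left this unexplained. They obtained the tails only
numerically. For constant dispersion, Cargill, Moore and McKinstrie then
attributed the failure of SPT to radiation, which they described with a
variational model \cite{CMM}. The exact statistics are known when there is
no dispersion \cite{Mecozzi}. Rigorous tail bounds for the NLSE
\cite{DG} concern energy and timing, and they take the weak-noise limit
before the wide-band limit, so that the noise carries no energy. The
available sharp asymptotics \cite{sharp} and the samplers built on them
\cite{LRSS} likewise take their exponent from a single optimal realization.
(Joint limits of noise strength and cutoff have been studied for parabolic
equations \cite{HW}.)

Here we treat the full equations, with estimates that are uniform in the
bandwidth. We split the phase into a part whose law is exactly solvable and
a part that depends smoothly on the noise in a norm in which wide-band
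noise is small. We use this splitting to compute the mean and variance
(Results~1 and~2). We then derive the tails (Results~3 and~4), the main
formula being Eq.~(\ref{e:tail}). Finally, we determine how the noise must
be biased (Result~5). All results are analytical, and no simulations are
reported.

\paragraph*{Pulses in wide-band noise.}

Consider a periodic time window of length $T$, and keep the $N=2K+1$
frequencies $\omega_k=2\pi k/T$ with $|k|\le K$, as in a dealiased spectral
computation. The bandwidth is $B=N/T$. Between amplifiers the field
$u=T^{-1/2}\sum_k u_k\e^{i\omega_kt}$ obeys
\begin{equation}
i\dot u_k=\tfrac12d(z)\,\omega_k^2u_k
 -\frac{g(z)}T\sum_{j,l}r(\omega_j\omega_l)\,u_{k+j}u_{k+l}u^*_{k+j+l}\,,
\qquad |k|\le K,
\label{e:model}
\end{equation}
with $u_k=0$ for $|k|>K$. The coefficients $d$ and $g$ have period $z_a$.
Each period consists of finitely many pieces on which $d$ is a nonzero
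constant and $g$ is positive and smooth up to the end points. The kernel is
bounded, with $r(0)=1$ and $r(-x)=r(x)^*$. The choice $r=1$ gives the NLSE
and the un-averaged dispersion-managed system. Constant $d$ and $g$, with
$r$ the normalized kernel of the dispersion map, give the DMNLSE
\cite{DMNLS}. Equation~(\ref{e:model}) is Hamiltonian and conserves the
energy $M=\sum|u_k|^2$.

At $z_n=nz_a$, for $n=1,\dots,N_a$ with $N_a\ge2$, an amplifier adds a
vector $\xi_n$. Its components are independent circular Gaussians with
$\E|\xi_{n,k}|^2=\sigma^2$. The output is taken just after the last
amplifier, at $L=N_az_a$. The input is the truncation of a fixed nonzero
pulse of finite energy, which need not be a soliton. We write $M_0$ for the
input energy and $M_n$ for the energy after amplifier $n$.

Let $\<a,b\>=\mathrm{Re}\sum a_k^*b_k$, let $\|\cdot\|$ be the associated
norm, and let $\|\cdot\|_p$ be the $\ell^p$ norm of the Fourier
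coefficients, so that $\|\cdot\|_p\le\|\cdot\|$. For noise vectors the sums
also run over $n$. We fix $8<p<\infty$. The positive constants $c$ and $C$
never depend on $N$ or $\sigma$.

The phase of a noisy pulse can be defined in many ways, so we allow a
general \emph{detector}. This is an angle-valued function $\theta$ on an
open, rotation-invariant set $\mathcal U\subset\ell^p$, with bounded
derivatives of orders one to three, such that
$\theta(\e^{i\alpha}u)=\theta(u)+\alpha$. For example, the matched filter
$\theta=\arg\sum f_k^*u_k$, with $f\in\ell^1$, is a detector on
$\{|\sum f_k^*u_k|>c\}$ for every $p$.

Join the fields before and after each amplifier by a straight segment. Let
$S_\epsilon$ be the event that the resulting path stays at $\ell^p$
distance at least $\epsilon$ from the complement of $\mathcal U$; that is,
the pulse is never lost. On $S_\epsilon$ we obtain the output phase
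$\Phi\in\mathbb R$ by following $\theta$ continuously from its input value.
Our only assumption on the pulse is that, for some fixed $\epsilon>0$ and
all $N$ considered, the noiseless path belongs to $S_{2\epsilon}$. Its
output phase is $\Phi_o$.

\paragraph*{Separation of the cross-phase modulation.}

The terms with $jl=0$ in Eq.~(\ref{e:model}) add up to $(2M-|u_k|^2)u_k$.
We remove the first of these by the gauge transformation used to Wick-order
the NLSE \cite{Wick}. That is, we set $u=\e^{i\Theta(z)}v$ with
$\Theta(z)=(2/T)\int_0^zgM\,\d z'$. Then
\begin{equation}
i\dot v_k=\tfrac12d\,\omega_k^2v_k-\frac gT\Big[\sum_{jl\ne0}
 r(\omega_j\omega_l)\,v_{k+j}v_{k+l}v^*_{k+j+l}-|v_k|^2v_k\Big].
\label{e:v}
\end{equation}
At the amplifiers $v_n^+=v_n^-+\eta_n$, where
$\eta_n=\e^{-i\Theta(z_n)}\xi_n$. The angle $\Theta(z_n)$ depends only on
earlier noise, so $\eta$ has the same law and the same norms as $\xi$. We
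use $\eta$ as the noise variable from now on. The output phase is exactly
\begin{equation}
\Phi=\Theta+\Psi,\qquad
\Theta=\gamma\sum_{n=0}^{N_a-1}M_n,\qquad \gamma=2\bar gz_a/T,
\label{e:split}
\end{equation}
where $\Psi$ is the output phase of $v$ and $\bar g$ is the mean of $g$.

We next show that Eq.~(\ref{e:v}) is well behaved in $\ell^p$, uniformly in
$N$. For the NLSE such estimates are due to Christ and to Gr\"unrock and
Herr \cite{FL}. We adapt the method of the latter.

On one piece of the map, starting at $z=0$, let
$w_k=\e^{id\omega_k^2z/2}v_k$. Then $\dot w=i(g/T)\mathcal N(w,w,w)$, where
$\mathcal N$ is the truncated bracket in Eq.~(\ref{e:v}) with the term
$(j,l)$ multiplied by $\e^{i\nu jlz}$, and $\nu=d\omega_1^2\ne0$. Let a hat
denote the Fourier transform in $z$, and define
\[
[w]_b^p=\sum_k\int(1+|\tau|)^{bp}|\hat w_k(\tau)|^p\,\d\tau,\qquad
b=1-\frac2{3p},\quad b'=-\frac1{3p},\quad p'=\frac p{p-1}.
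\]
Since $bp'>1$, we have $\sup_z\|w\|_p\le C[w]_b$.

The transform of $\mathcal N_k(w^1,w^2,w^3)$ at $\tau$ is a sum over $(j,l)$
of integrals over the planes $\tau_1+\tau_2-\tau_3=\tau-\nu jl$. Put
$(k_1,k_2,k_3)=(k+j,k+l,k+j+l)$. H\"older's inequality gives
\[
|\hat{\mathcal N}_k(\tau)|^p\le CW(\tau)^{p/p'}\sum_{j,l}\iint
 \prod_{m=1}^3(1+|\tau_m|)^{bp}|\hat w^m_{k_m}(\tau_m)|^p\,\d\tau_1\d\tau_2,
\qquad W(\tau)=\sum_{j,l}(1+|\tau-\nu jl|)^{-bp'}.
\]
These sums contain only $(0,0)$ and the pairs with $jl\ne0$. An integer
$m\ne0$ has $O(|m|^a)$ divisors for every $a>0$, so
$W(\tau)\le C_a(1+|\tau|)^a$ for every $a>0$. Multiply by
$(1+|\tau|)^{b'p}$, which absorbs $W^{p/p'}$, then sum over $k$ and
integrate over $\tau$. Because $(k,j,l)\mapsto(k_1,k_2,k_3)$ is one-to-one,
\begin{equation}
[\mathcal N(w^1,w^2,w^3)]_{b'}\le C[w^1]_b[w^2]_b[w^3]_b\,.
\label{e:tri}
\end{equation}

Multiplication by a smooth, compactly supported extension of $g$ is bounded
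in these norms. Also, if $\psi$ is a smooth cutoff equal to one on $[-1,1]$,
$0<\Delta\le1$ and $-1/p<b'\le0\le b\le1+b'$, then \cite{Gr}
\[
\Big[\psi(z/\Delta)\int_0^zF\,\d z'\Big]_b\le C\Delta^{1+b'-b}[F]_{b'}\,.
\]
The exponent here is $1/(3p)$. Hence, for $\|w(0)\|_p\le R+1$ and $\Delta$
small in terms of $R$, the equation
$w=\psi(z)w(0)+\psi(z/\Delta)\int_0^zi(g/T)\mathcal N\,\d z'$ is solved by
contraction. The map is polynomial, so the solution has bounded derivatives
of every order with respect to $w(0)$.

The set $\|v\|\le R$ is invariant and lies inside $\|v\|_p\le R$. We can
therefore iterate the local result, which yields the following property.

\smallskip\noindent
(S) \emph{The flow of Eq.~(\ref{e:v}) over any part of a span, forward or
backward, has bounded $\ell^p$ derivatives of every order on an $\ell^p$
neighborhood of $\{\|v\|\le R\}$. The bounds and the width of the
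neighborhood do not depend on $N$.}
\smallskip

Now take a realization in $S_\epsilon$ with $\|\eta\|\le R$. By (S), on an
$\ell^p$ ball of fixed radius around it the path $v$ is Lipschitz in $\eta$.
On that ball $\Psi$ is a continuous branch of $\theta(v^+_{N_a})$, so its
derivatives of orders one to three are bounded.

This is useful because wide-band noise is small in $\ell^p$. Let $y$ be a
centered Gaussian vector in $\mathbb C^{NN_a}$ whose real covariance is at
most the identity. Then $\E\|y\|_p^p\le CN$, and $\|y\|_p$ is a 1-Lipschitz
function of $y$. Gaussian concentration gives
\begin{equation}
\P(\|y\|_p>s)\le\e^{-s^2/8}\quad\text{for } s\ge CN^{1/p},
\qquad \E\|y\|_p^m\le C_mN^{m/p}.
\label{e:gauss}
\end{equation}
Thus $\|\eta\|_p$ is of order $\sigma N^{1/p}$, even when the noise energy
$\sigma^2N$ is large. We fix a small $\delta>0$ such that the ball
$\|\eta\|_p\le3\delta$ lies in $S_\epsilon$ and the above bounds hold on it.
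We write $A=\{\|\eta\|_p\le\delta\}$.

\paragraph*{Noise-induced mean and variance.}

Let $\sigma\to0$ with $N\le\sigma^{-p/4}$. By Eq.~(\ref{e:gauss}),
$\P(A^c)\le\e^{-c/\sigma^2}$. On $S_\epsilon$, $|\Psi|$ is bounded by a
polynomial in $N$ and $\|\eta\|$, because the length of the path $v$ is.
Hence $A^c$, and the conditioning on $S_\epsilon$, affect the moments only
by exponentially small amounts.

On $A$ we have $\Psi=\Psi(0)+\sum_n\<c_n,\eta_n\>+O(\|\eta\|_p^2)$, with
$\|c_n\|_{p'}\le C$. The remainder has root mean square
$O(\sigma^2N^{2/p})$. Also, $M_n-M_{n-1}=2\<v_n^-,\eta_n\>+\|\eta_n\|^2$.
With $\gamma_n=\gamma(N_a-n)$, it follows that up to this remainder
\[
\Phi=\Phi_o+\sigma^2N\sum_n\gamma_n
+\sum_n\Big[\<c_n+2\gamma_nv_n^-,\eta_n\>
 +\gamma_n\big(\|\eta_n\|^2-\sigma^2N\big)\Big].
\]
The brackets are martingale differences, with variances
$\frac12\sigma^2\E\|c_n+2\gamma_nv_n^-\|^2+\gamma_n^2\sigma^4N$. Here
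$\E\|v_n^-\|^2=M_0+(n-1)\sigma^2N$, and by (S) $\E\<c_n,v_n^-\>$ is within
$O(\sigma N^{1/p})$ of its noiseless value.

The noiseless values contribute $\sigma^2V_o$ to the variance, where
$V_o=\frac12\|\nabla\Phi(0)\|^2\le C$. This is the prediction of linear
theory. Since $\<\nabla\theta(v),iv\>=1$, the last amplifier alone gives
$V_o\ge1/(2M_0)$. The terms proportional to $N$ have the coefficients
\begin{equation}
\kappa_1=\sum_n\gamma_n=\tfrac12\gamma N_a(N_a-1),\qquad
\kappa_2=\sum_n(2n-1)\gamma_n^2=\tfrac16\gamma^2N_a(N_a-1)(N_a^2-N_a+1).
\end{equation}
Collecting terms, we obtain:

\begin{result}
As $\sigma\to0$, uniformly for $N\le\sigma^{-p/4}$,
\begin{align}
\E[\Phi\,|\,S_\epsilon]&=\Phi_o+\kappa_1\sigma^2N+O(\sigma^2N^{2/p}),
\label{e:mean}\\
\mathrm{var}[\Phi\,|\,S_\epsilon]
 &=(\sigma^2V_o+\kappa_2\sigma^4N)\,\big[1+O(\sigma N^{1/p})\big].
\label{e:var}
\end{align}
\end{result}

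For the DMNLSE the noise need not be weak. Suppose that
$\sum_{jl\ne0}|r(\omega_j\omega_l)|^2<\infty$. This holds for two-step maps
of nonzero strength, for which an integration by parts gives
$|r(x)|\le C/|x|$. Take a matched filter $\zeta=\sum f_k^*v_k$ with
$\sum(1+k^2)|f_k|<\infty$, and fix any $\sigma>0$. Each amplifier changes
$\arg\zeta$ by at most $\pi$. On the first span $|\dot\zeta/\zeta|\le C$, by
the Cauchy--Schwarz inequality and our assumption on the noiseless path.

For the later spans, first consider zero input. Equation~(\ref{e:v})
preserves both volume and energy. So for $z_n<z<z_{n+1}$ the $v_k$ are
independent circular Gaussians of variance $n\sigma^2$. (This is the
familiar invariance of truncated white noise; see \cite{Deya}, which also
treats the limit $N\to\infty$ for the unforced defocusing NLSE.) The
monomials with different unordered pairs $\{j,l\}$ in Eq.~(\ref{e:v}) are
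orthogonal, so $\E|\dot\zeta|^2\le C$. Since $\dot\zeta$ is a cubic
polynomial in Gaussians, each of its higher moments is bounded as well. The
variable $\zeta$ is a complex Gaussian of variance at least $c$, so
$\E|\zeta|^{-3/2}\le C$. In this argument the constants may depend on
$\sigma$.

Restoring the input multiplies the law of the path after $z_1$ by
$\exp[(2\<v_1^-,\eta_1\>-M_0)/\sigma^2]$, whose moments depend only on
$M_0/\sigma^2$. H\"older's inequality then gives
$\E\int_0^L|\dot\zeta/\zeta|\,\d z\le C$. In particular $\zeta$ almost
surely never vanishes, so $\Phi$ is defined without conditioning, and
$\E|\Psi|\le C$.

Finally, the law of $M_n$ given the past depends only on $M_{n-1}$. Hence
$\Theta$ has the same law as in a linear fiber with all the input in one
mode. There it is a sum of $N$ independent terms, $N-1$ of which are
identically distributed. The central limit theorem now yields:

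\begin{result}
For such a DMNLSE and filter, and every fixed $\sigma>0$, we have
$\E\Phi=\kappa_1\sigma^2N+O(1)$ as $N\to\infty$. Moreover,
$(\Phi-\kappa_1\sigma^2N)/\sqrt N$ converges in law to a centered Gaussian
of variance $\kappa_2\sigma^4$.
\end{result}

\paragraph*{Exact biasing of the radiation.}

To reach the tails we weight the noise by $\e^{\lambda\Phi/\sigma^2}$. The
factor $\e^{\lambda\Theta/\sigma^2}$ can be absorbed exactly, whatever the
dynamics between amplifiers. Define $\alpha$ by
$\lambda\gamma=4\sin^2(\alpha/2)$, with $\alpha$ imaginary when $\lambda<0$.
Put $P_m=\cos[(m+\frac12)\alpha]/\cos(\alpha/2)$ and
\begin{equation}
a_n=\frac{P_{N_a-n-1}}{P_{N_a-n}},\qquad
D(\lambda)=\prod_{n=1}^{N_a}\frac1{a_n}
 =\frac{\cos[(N_a-\frac12)\alpha]}{\cos(\alpha/2)}\,.
\label{e:D}
\end{equation}
All the $a_n$ are positive for
$\lambda<\lambda_c=(4/\gamma)\sin^2[\pi/(4N_a-2)]$, and $D\to0$ as
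$\lambda\to\lambda_c$. They satisfy $a_{N_a}=1$ and
$1/a_n+a_{n+1}=2-\lambda\gamma$.

Introduce new noise variables $x_n$ through
\begin{equation}
v_n^+=a_nv_n^-+\sqrt{a_n}\,x_n\,.
\label{e:gain}
\end{equation}
Then $\|x_n\|^2=\|\eta_n\|^2+(1/a_n-1)M_n+(a_n-1)M_{n-1}$. Summing over $n$,
and setting $\beta=\lambda\gamma+a_1-1$, we find
\begin{equation}
\lambda\Theta-\|\eta\|^2=\beta M_0-\|x\|^2.
\label{e:square}
\end{equation}
The map $x\mapsto\eta$ is a block-triangular bijection with Jacobian
$D^{-N}$. Therefore, for any $F\ge0$,
\begin{equation}
\E\big[\e^{\lambda\Theta/\sigma^2}F\big]
 =D(\lambda)^{-N}\e^{\beta M_0/\sigma^2}\,\tilde\E[F],
\label{e:tilt}
\end{equation}
where under $\tilde\E$ it is $x$ that has the law of the unbiased noise.

For $F=1$ this is the lumped, $N$-mode form of the generating function
known from dispersionless fibers \cite{Mecozzi}. It shows that $-\log D$ is
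a strictly convex cumulant generating function, with first two cumulants
$\kappa_1$ and $\kappa_2$. We also note that, by (S), the map
$\eta\mapsto x$ and its inverse are smooth in $\ell^p$ near realizations of
bounded energy, jointly with $\lambda$ and uniformly in $N$.

\paragraph*{Large phase deviations.}

Now let $\sigma\to0$ with $\sigma^2N\to\rho\in(0,\infty)$. The quantities
$\Theta$ and $\Psi$ are strongly dependent, so their tails cannot simply be
combined. Instead we first localize the noise in $\ell^p$. We argue along
sequences $\sigma\to0$ and pass to subsequences freely.

Call a sequence of vectors of bounded energy \emph{concentrated} if, for
each $a>0$, a bounded number of modes carries all but $a$ of the energy.
The modes may vary along the sequence. We need four facts.

(i) Linear combinations of concentrated sequences are concentrated.

(ii) A sequence of bounded energy splits into two parts with disjoint
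supports, one concentrated and one tending to zero in $\ell^p$. To see
this, order the components by modulus and take a subsequence along which
each ordered modulus converges. Then keep the $m$ largest, with
$m\to\infty$ slowly enough. The rest tends to zero in $\ell^\infty$, and
hence in $\ell^p$.

(iii) If $w$ is concentrated and $\|w'-w\|_p\to0$, then
$\|w'\|^2\ge\|w\|^2-o(1)$. This follows by restricting to the modes that
carry $w$.

(iv) The flow $\mathcal F$ of Eq.~(\ref{e:v}) preserves concentration.
Indeed, split $\mathcal Fw=w_1+w_2$ as in (ii). By (S),
$\|\mathcal F^{-1}w_1-w\|_p\to0$. Fact (iii) and conservation of energy
then give $\|w_1\|^2\ge\|w_1\|^2+\|w_2\|^2-o(1)$, so $\|w_2\|\to0$.

Let $\bar\eta$ be concentrated, and let $\mathcal B$ be an $\ell^p$ ball
around it whose radius tends to zero but is much larger than
$\sigma N^{1/p}$. Fix $\lambda<\lambda_c$. By (i) and (iv), the vector
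$\bar x$ corresponding to $\bar\eta$ is concentrated. In the variables $x$,
the set $\mathcal B$ lies between two balls around $\bar x$ of comparable
radii.

The inner ball has Gaussian measure at least
$\frac12\e^{-\|\bar x\|^2/\sigma^2}$, by its symmetry and
Eq.~(\ref{e:gauss}). The outer ball is convex, so it lies in a half-space at
the same distance from the origin. By (iii), its measure is at most
$\e^{-(\|\bar x\|^2-o(1))/\sigma^2}$. Equations~(\ref{e:square})
and~(\ref{e:tilt}) now give
\[
\sigma^2\log\E\big[\e^{\lambda(\Theta-\Theta(\bar\eta))/\sigma^2};
 \mathcal B\big]=-\|\bar\eta\|^2-\rho\log D(\lambda)+o(1).
\]
Setting $\lambda=0$ shows that
$\sigma^2\log\P(\mathcal B)=-\|\bar\eta\|^2+o(1)$.

Conditionally on $\mathcal B$, the scaled cumulant generating function of
$\Theta-\Theta(\bar\eta)$ thus tends to $-\rho\log D$. This limit is smooth
for $\lambda<\lambda_c$ and diverges at $\lambda_c$, so by convexity it is
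infinite from there on. By the G\"artner--Ellis theorem \cite{DZ},
$\Theta-\Theta(\bar\eta)$ conditionally obeys a large deviation principle
with speed $\sigma^{-2}$ and rate
\begin{equation}
J(y)=\sup_{\lambda<\lambda_c}\,[\lambda y+\rho\log D(\lambda)].
\label{e:J}
\end{equation}
If $\bar\eta\in S_{\epsilon'}$ for some fixed $\epsilon'>0$, then $\Psi$
varies by $o(1)$ on $\mathcal B$. The same principle then holds for
$\Phi-\Phi(\bar\eta)$.

For an interval $\mathcal I$, define
\begin{equation}
I(\mathcal I,\epsilon)=\inf\big\{\|\eta\|^2+J(y):\
 \eta\in S_\epsilon,\ \Phi(\eta)+y\in\mathcal I\big\}.
\label{e:rate}
\end{equation}
To bound $\P(\Phi\in\mathcal I,S_\epsilon)$ from above, fix $R$. Since
$\E\,\e^{\|\eta\|^2/2\sigma^2}=2^{NN_a}$, we have $\|\eta\|\le C_R$ outside
an event of probability $\e^{-R/\sigma^2}$. The set $\|\eta\|\le C_R$ is
covered by polynomially many (in $N$) $\ell^p$ balls of any fixed radius:
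discard the components below a small threshold and round the boundedly many
that remain. We can therefore let the radius tend to zero while using only
$\e^{o(1/\sigma^2)}$ balls.

Choose the ball that carries the largest share of the event. By (ii) it
lies in a ball $\mathcal B$ as above. The center belongs to
$S_{\epsilon-o(1)}$, because $\mathcal B$ meets $S_\epsilon$. Along a
subsequence the end points of $\mathcal I-\Phi(\bar\eta)$ converge, possibly
to infinity. The conditional upper bound then gives Eq.~(\ref{e:upper})
below.

For the lower bound, take $(\eta,y)$ nearly optimal in Eq.~(\ref{e:rate}),
and let $\bar\eta$ be the concentrated part of $\eta$. Denote by $m$ and $s$
the limits of $\|\eta\|^2-\|\bar\eta\|^2$ and
$\Theta(\eta)-\Theta(\bar\eta)$. Apply (iii) to the corresponding vectors
$\bar x$ and $x$. By Eq.~(\ref{e:square}), $\lambda s\le m$ for every
$\lambda<\lambda_c$, and so $J(y+s)\le J(y)+m$. The pair $(\bar\eta,y+s)$
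thus reaches the same phase at no greater cost, up to $o(1)$. The
conditional lower bound around $\bar\eta$ completes the proof of:

\begin{result}
Let $\sigma\to0$ and $\sigma^2N\to\rho\in(0,\infty)$. Fix any interval
$\mathcal I$, any $R<\infty$ and any $0<a<\epsilon$. Let $\mathcal I^a$ be
the $a$-neighborhood of $\mathcal I$. Then
\begin{align}
\sigma^2\log\P(\Phi\in\mathcal I,\,S_\epsilon)
 &\le-\min\{R,\,I(\mathcal I^a,\epsilon-a)\}+o(1),
\label{e:upper}\\
\sigma^2\log\P(\Phi\in\mathcal I^a,\,S_{\epsilon-a})
 &\ge-I(\mathcal I,\epsilon)-o(1)
 \qquad\text{whenever } I(\mathcal I,\epsilon)\le R.
\end{align}
\end{result}

The usual optimal biasing problem, which SPT approximates, is
Eq.~(\ref{e:rate}) without $y$ and $J$. In wide-band noise a deviation is
instead shared between a coherent perturbation $\eta$ and a change in the
power of the incoherent background.

\paragraph*{Sharp tail probabilities.}

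We now compute the prefactor. Let $\sigma\to0$ with $\sigma^2N\le\rho$, and
let $|\lambda|\le2\lambda_o$, where $\lambda_o\ll\delta$ is a small constant.
By Eq.~(\ref{e:gain}), $\|\eta-x\|_p\le C|\lambda|$ both on $A$ and on the
ball $\|x\|_p\le2\delta$. This ball therefore contains $A$.

Regard $\Psi$ as a function $\Psi_\lambda(x)$. By Eq.~(\ref{e:square}),
\[
G:=\lambda\Phi-\|\eta\|^2=\beta M_0+\lambda\Psi_\lambda(x)-\|x\|^2.
\]
Since $\|\cdot\|_p\le\|\cdot\|$, this function is uniformly concave in $x$ on
the ball. Its maximizer $h$ is the fixed point of the contraction
$h=\frac12\lambda\nabla\Psi_\lambda(h)$, and $\|h\|\le C|\lambda|$. Define
\begin{equation}
\Lambda(\lambda)=\max_A\,(\lambda\Phi-\|\eta\|^2),\qquad
H=\tfrac12\lambda\Psi''_\lambda(h),\qquad
\mathcal A(\lambda)=\det(1-H)^{-1/2},\qquad
\mathcal K=\Lambda-\sigma^2N\log D.
\label{e:defs}
\end{equation}
The determinant is taken over the $2NN_a$ real coordinates. The quantities
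$\Lambda$ and $\mathcal A$ come from a deterministic problem and do not
involve $\sigma$.

We have $|\<Hy,y\>|\le C|\lambda|\,\|y\|_p^2\le\frac14\|y\|^2$. Implicit
differentiation shows that $\Lambda''$ and $\Lambda'''$ are bounded, and
that $|\<\partial_\lambda H\,y,y\>|\le C\|y\|_p^2$. Since $\Lambda''(0)=V_o$
and $-\log D$ is convex, $c\le\mathcal K''\le C$. Let $\mu$ be the Gaussian
law proportional to $\e^{-\<(1-H)y,y\>}$. By Eq.~(\ref{e:gauss}),
\begin{equation}
|\partial_\lambda\log\mathcal A|
 =|\E_\mu\<\partial_\lambda H\,y,y\>|\le CN^{2/p}=o(1/\sigma).
\label{e:dA}
\end{equation}

Let $\chi$ be a smooth function of $\|\eta\|_p^p$, with values in $[0,1]$,
which equals one for $\|\eta\|_p\le\delta/2$ and vanishes outside $A$. Put
$Z(\lambda)=\E[\chi\e^{\lambda\Phi/\sigma^2}]$. With $x=h+\sigma y$,
Taylor's formula gives
\begin{equation}
G/\sigma^2=\Lambda/\sigma^2-\<(1-H)y,y\>+\mathcal E,\qquad
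|\mathcal E|\le C|\lambda|\,\sigma\|y\|_p^3.
\label{e:taylor}
\end{equation}
On $A$ we have $\sigma\|y\|_p\le2\delta$, so
$2|\mathcal E|\le\|y\|_p^2/16$. Because $p>8$, we also have
$\sigma^{-1/4}\gg N^{1/p}$. Equation~(\ref{e:gauss}) therefore gives
\begin{equation}
\E_\mu\big[\e^{2|\mathcal E|};\,A,\ \|y\|_p>s\big]\le2\e^{-s^2/16}
\qquad\text{for } s\ge\sigma^{-1/4}.
\label{e:dom}
\end{equation}
For $\|y\|_p\le\sigma^{-1/4}$, on the other hand, $\chi=1$ and
$\mathcal E=O(\sigma^{1/4})$. Hence, uniformly in $\lambda$ and $N$,
\begin{equation}
Z(\lambda)=\mathcal A\,\e^{\mathcal K/\sigma^2}\,\E_\mu[\chi\e^{\mathcal E}]
 =\mathcal A\,\e^{\mathcal K/\sigma^2}\,[1+o(1)].
\label{e:Z}
\end{equation}

Take $|\lambda|\le\lambda_o$, and set $\phi=\mathcal K'(\lambda)$ and
$Y=(\Phi-\phi)/\sigma$. Let $\P_\lambda$ be the law with density
proportional to $w=\chi\e^{G/\sigma^2}$. For fixed real $s$,
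Eqs.~(\ref{e:dA}) and~(\ref{e:Z}) give
\[
\E_\lambda\e^{sY}=\e^{-s\phi/\sigma}Z(\lambda+\sigma s)/Z(\lambda)
 =\e^{\mathcal K''s^2/2}+o(1).
\]
So $Y$ is asymptotically Gaussian, with variance $\mathcal K''(\lambda)$.

We also need the density of $Y$ to converge, and this follows from phase
invariance. Hold the earlier noise fixed, and let $X$ generate rotations of
the output field $v^+=v^+_{N_a}$. These rotations preserve volume and leave
$\Theta$ and $v^-=v^-_{N_a}$ unchanged. Thus
\[
X\Phi=1,\qquad XG=\lambda+2\<v^-,iv^+\>,\qquad X^2G=-2\<v^-,v^+\>,
\]
and
\[
\sigma^2X^2w=\big[\sigma^{-2}(XG)^2+X^2G\big]w
 +\big[2X\chi\,XG+\sigma^2X^2\chi\big]\e^{G/\sigma^2}.
\]

Equation~(\ref{e:gain}) and conservation of energy give
$\|v^\pm\|\le C(1+\sigma\|y\|)$. Since $\sigma^2N\le\rho$, these norms have
bounded moments under $\mu$. The factors $X\chi$ and $X^2\chi$ are bounded,
because $\|v^+\|_p\le C$ on $A$. By the Cauchy--Schwarz inequality and
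Eq.~(\ref{e:dom}), every term except the first therefore has $L^1$ norm at
most $C\int w$. The first term is nonnegative and $\int X^2w=0$, so it obeys
the same bound.

Two integrations by parts now give $|\E_\lambda\e^{isY}|\le C/s^2$. By
Fourier inversion and dominated convergence, the density $q$ of $Y$ differs
from the Gaussian density by $o(1)$, uniformly. For $\lambda\gg\sigma$ it
follows that
\[
\E[\chi;\,\Phi>\phi]
=Z\e^{-\lambda\phi/\sigma^2}\int_0^\infty\e^{-\lambda s/\sigma}q(s)\,\d s
=Z\e^{-\lambda\phi/\sigma^2}\,
 \frac{\sigma\,[1+o(1)]}{\lambda\sqrt{2\pi\mathcal K''}}\,.
\]
This is at least $c\,\sigma\exp(-C\lambda^2/\sigma^2-CN^{2/p})$, whereas
$\P(\chi<1)\le\e^{-\delta^2/32\sigma^2}$. For $\lambda_o$ small enough the
cutoff can therefore be removed. The case $\lambda<0$ is identical, and we
arrive at the main formula.

\begin{result}
For each $\rho<\infty$ there is a $\lambda_o>0$, independent of $\sigma$ and
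$N$, with the following property. Let $\sigma\to0$, with $\sigma^2N\le\rho$
and $\sigma\ll\lambda\le\lambda_o$, and let
$\phi=\Lambda'(\lambda)-\sigma^2ND'(\lambda)/D(\lambda)$. Then
\begin{equation}
\P(\Phi>\phi,\,S_\epsilon)=
\frac{\sigma\,\mathcal A(\lambda)}{|\lambda|\sqrt{2\pi\mathcal K''(\lambda)}}
\left[\frac{\cos(\alpha/2)}{\cos[(N_a-\frac12)\alpha]}\right]^N
\exp\!\left[\frac{\Lambda(\lambda)-\lambda\phi}{\sigma^2}\right][1+o(1)],
\label{e:tail}
\end{equation}
where $\lambda\gamma=4\sin^2(\alpha/2)$. For $\sigma\ll-\lambda\le\lambda_o$,
the same expression gives $\P(\Phi<\phi,\,S_\epsilon)$.
\end{result}

Since $\mathcal K''\ge c$, the thresholds $\phi$ extend to a fixed distance
on either side of $\Phi_o+\kappa_1\sigma^2N$, where the probabilities are as
small as $\e^{-c/\sigma^2}$. In this range it does not matter what phase is
assigned to a lost pulse, because $S_\epsilon^c\subset\{\chi<1\}$.

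Correcting the mean phase is not enough to repair the usual estimate. The
least noise energy that produces the recentered phase
$\phi'=\phi-\kappa_1\sigma^2N$ is at least $\lambda\phi'-\Lambda(\lambda)$.
The exponent in Eq.~(\ref{e:tail}) is smaller than this by
$\sigma^2N(-\log D-\kappa_1\lambda)>0$. For fixed $\lambda\ne0$ and
$\sigma^2N\to\rho>0$, the most likely realization therefore underestimates
both tails by a factor exponential in $N$.

\paragraph*{Importance sampling.}

Fix $0<\lambda\le\lambda_o$; the lower tail is treated in the same way.
Consider the event $E=\{\Phi>\phi\}\cap A$, whose probability is also given
by Eq.~(\ref{e:tail}). For a biased law $\Q$, the relative variance of the
IS estimator is $\mathcal R(\Q)-1$ per sample, where
\[
\mathcal R(\Q)=\E_\Q\big[(\d\P/\d\Q)^2;\,E\big]\big/\P(E)^2.
\]
Let $\Q_*$ be the law obtained by replacing each amplifier with
\begin{equation}
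u(z_n^+)=a_n\,u(z_n^-)+\sqrt{a_n}\,\big[\e^{i\Theta(z_n)}h_n+\xi_n'\big],
\label{e:IS}
\end{equation}
where $\xi'$ is unbiased noise. Besides shifting the mean, this changes the
gain and the noise power.

By Eq.~(\ref{e:taylor}), the likelihood ratio on $A$ is
\[
\d\P/\d\Q_*=D^{-N}\e^{(\|\xi'\|^2-\|\eta\|^2)/\sigma^2}
 =\e^{(\mathcal K-\lambda\Phi)/\sigma^2}\,\e^{\<Hy,y\>+\mathcal E}.
\]
Equation~(\ref{e:dom}) also holds with $2H$ in place of $H$ in the
definition of $\mu$. So the second moment on $A$ of the last factor is
$\det(1-2H)^{-1/2}[1+o(1)]$.

The Hardy--Littlewood inequality \cite{HL} bounds the Hilbert--Schmidt norm
of a matrix by an absolute constant times its norm as a bilinear form on
$\ell^4\times\ell^4$. Since $p\ge4$, this gives $\mathrm{tr}\,H^2\le C$, and
hence $\det(1-2H)^{-1/2}\le C\mathcal A^2$. Comparison with
Eq.~(\ref{e:tail}) shows that $\mathcal R(\Q_*)\le C/\sigma^2$. The same
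bound shows that $\d\P_\lambda/\d\Q_*$ has a bounded second moment under
$\Q_*$.

Now let $\Q$ be any scheme that only shifts the mean of each $\xi_n$, by an
amount that may depend on the past, as in Refs.~\cite{MBK,LSB,SB,SB2}. The
vector $\eta_1$ is Gaussian under both laws. Its variance per mode is
$\sigma^2$ under $\Q$ and $a_1\sigma^2$ under $\Q_*$, where
$a_1=1+(N_a-1)\gamma\lambda+O(\lambda^2)\ne1$. Let $\Pi$ be the projection
orthogonal to both means, and define
\[
F=\Big\{\,\big|\,\|\Pi\eta_1\|^2/(\sigma^2N)-a_1\big|<\tfrac12|a_1-1|\,\Big\}.
\]
The Chernoff bound for chi-square variables gives $\Q(F)\le\e^{-cN}$ and
$\Q_*(F^c)\le\e^{-cN}$ for large $N$, with $c$ depending on $\lambda$. It
follows that $\P_\lambda(F^c)\le C\e^{-cN/2}$, and so
\[
\P(E\setminus F)\le\P(\chi<1)+Z\e^{-\lambda\phi/\sigma^2}\P_\lambda(F^c)
 \le\big[o(1)+C\sigma^{-1}\e^{-cN/2}\big]\,\P(E).
\]
By the Cauchy--Schwarz inequality,
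$\E_\Q[(\d\P/\d\Q)^2;E]\ge\P(E\cap F)^2/\Q(F)$. We have thus proved:

\begin{result}
In the setting of Result~4, with $\lambda\ne0$ fixed, the scheme
(\ref{e:IS}) has $\mathcal R\le C/\sigma^2$, uniformly in the bandwidth. If
$N/\log(1/\sigma)\to\infty$, every mean-shift scheme has
$\mathcal R\ge\e^{c(\lambda)N}$ for small $\sigma$, with $c(\lambda)>0$.
\end{result}

\paragraph*{Discussion.}

In physical terms, the shift in Eq.~(\ref{e:mean}) is
\[
\kappa_1\sigma^2N=\bar g\,z_aN_a(N_a-1)\,\sigma^2B.
\]
It is the cross-phase modulation of the pulse by the accumulated noise. Like
the SPT correction, it grows quadratically with distance. Unlike that
correction, it is proportional to the bandwidth, and this accounts for a
bandwidth-dependent discrepancy of the kind reported in Ref.~\cite{SB}. With
the parameters used there ($\bar g=1$, $z_a=0.052$, $N_a=60$ and
$\sigma^2=1.873\cdot10^{-3}$), the shift is about $0.34\,B$ radians, with
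$B$ in units of $(17\,\mathrm{ps})^{-1}$.

The additional variance in Eq.~(\ref{e:var}) is approximately
$\frac23(\bar gL\sigma^2N_a)^2B/T$ for large $N_a$. Because of the factor
$1/T$, SPT can predict the variance well in a long window even while it
misses the mean. For the same reason, the constant $c(\lambda)$ in Result~5
can be small, so that result does not conflict with the success of mean
shifts in particular simulations.

The quantities $\kappa_1$, $\kappa_2$, $D$ and $J$ do not depend on the
dispersion map, the pulse shape or the detector. They are therefore
identical for the DMNLSE and for the un-averaged system, and they apply to
non-solitonic pulses. Dispersion management enters only through the response
$\Phi(\eta)$ to coherent perturbations, and it gives no protection against
the wide-band part of the phase noise.

Several questions remain. Our constants depend on $T$, $L$ and $N_a$, and we
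have not estimated $\lambda_o$ for a particular link. Beyond $\lambda_o$ we
obtain the exponent but not the prefactor. The functions $\Lambda$ and
$\mathcal A$ must still be computed from the deterministic problem
(\ref{e:defs}). We have also not checked whether the iterative
soliton-recovery algorithm of Ref.~\cite{LSB} is a detector in our sense.
Finally, Eq.~(\ref{e:tilt}) relies on conservation of energy between
amplifiers, so an extension to laser models with spectral filtering or
saturable absorption would require a further argument.

\end{document}
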